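\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the Koolen--Park bound on the intersection number
$c_2$, with its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koolen and Park proved that a distance-regular graph with valency $k$,
diameter $D\geq4$ and a quadrangle has $c_2\leq 2k/D$, with equality only for
Hadamard graphs and cubes. We prove this theorem by elementary counting. The
main tool is the inequality $c_3\geq 2c_2-1$, valid when $D\geq 4$ and
$a_1\leq c_2$, which reduces the equality case to a few lines of arithmetic.
\end{abstract}

\section{Introduction}

In this paper we give a short proof of the theorem of Koolen and Park that
bounds the intersection number $c_2$ of a distance-regular graph in terms of
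its valency $k$ and diameter $D$. (The terminology is explained in Section~2.)

For diameter three, $c_2$ can be as large as $k-1$. For larger diameter, the
presence of a quadrangle forces a bound on $c_2$ of the same form as
Terwilliger's bound $a_1+2\leq\frac{2}{D}k$.

\begin{theorem}[{\cite[Theorem 1]{kp}}]\label{main}
Suppose that a distance-regular graph $\Gamma$ of valency $k$ and diameter
$D\geq4$ contains a quadrangle. Then $c_2\leq\frac{2}{D}k$. Equality holds
precisely when $\Gamma$ is a Hadamard graph (for $D=4$) or the $D$-cube (for
$D\geq5$).
\end{theorem}

Recall how this is shown in \cite{kp}. The inequality is deduced from
Terwilliger's bound, two known facts on the growth of the $c_i$
(Lemma~\ref{growth} below), and the estimate $c_3\geq\frac32c_2$ of
\cite[Theorem 5.4.1]{bcn}. Most of the work is in the equality case, where the
graph is first shown to be bipartite and antipodal. For $D=5$ the argument then
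uses the classification of strongly regular graphs with smallest eigenvalue
$-2$ and the tables of feasible arrays in \cite{bcn}. For $D=6$ it uses
\cite[Corollary 5.8.3]{bcn}. For $D\geq7$ it uses interlacing, an eigenvalue
bound for complete bipartite subgraphs, and an inequality of Caughman
\cite{cau}.

Our proof replaces $c_3\geq\frac32c_2$ by
\[
 c_3\geq 2c_2-1,
\]
which we obtain, when $a_1\leq c_2$, from one application of the
Cauchy--Schwarz inequality. This estimate is attained by both the Hadamard
graphs and the cubes. If $c_2=\frac2Dk$, it forces $c_3=k-1$ for $D=4$ and
$c_2=2$ for $D\geq5$, and the intersection array can then be read off. None of
the steps just listed for the equality case is needed.

\medskip
\noindent\textbf{Remarks}: $(i)$ Chen \cite[Theorem 1.3]{chen} recently used
Ollivier curvature to show that amply regular graphs with
$c_2\geq\max\{2,a_1\}$ satisfy $D\leq 2k/c_2$ for even $D$, and
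$D\leq(2k-a_1-2)/c_2+1$ for odd $D$. See \cite[Theorem 4.3]{chen} for a
combinatorial treatment of the distance-regular case. These bounds do not give
the sharp inequality for odd $D$, or the extremal graphs.

$(ii)$ The characterization of the Hadamard graphs by $k=2c_2$ goes back to
\cite[Theorem 1.9.3]{bcn}. The longer argument of \cite{kp} also classifies the
graphs with $c_2>\frac13k$, $D\in\{4,5\}$ and those with $c_2>\frac14k$,
$D\geq6$; see \cite{qpk} for an extension to $2$-walk-regular graphs. We use
none of these results, and the latter classifications are not treated here.

\medskip
Section~2 fixes notation and recalls two classical facts. Section~3 contains
the counting arguments, and Theorem~\ref{main} is proved in Section~4. For
completeness, Section~5 supplies proofs of the two classical facts.

\section{Definitions and preliminaries}

Graphs are finite, simple and connected, and our notation follows \cite{bcn}.
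We write $d(x,y)$ for the distance, $\Gamma_i(x)$ for the set of vertices at
distance $i$ from $x$, and $\Gamma(x)$ for $\Gamma_1(x)$. A \emph{geodesic} is
a shortest path, and a \emph{quadrangle} is an induced $4$-cycle.

A graph $\Gamma$ of diameter $D$ is \emph{distance-regular} if, for $d(x,y)=i$,
the numbers $c_i$, $a_i$, $b_i$ of neighbors of $x$ at distance $i-1$, $i$,
$i+1$ from $y$, respectively, depend only on $i$. The valency is
$k=b_0=c_i+a_i+b_i$, and the \emph{intersection array} is
$\{b_0,\ldots,b_{D-1};c_1,\ldots,c_D\}$. We abbreviate $c_2$ to $\mu$. A
\emph{Hadamard graph} is a distance-regular graph with array
$\{2\mu,2\mu-1,\mu,1;1,\mu,2\mu-1,2\mu\}$. The \emph{$D$-cube} is the graph on
the subsets of a $D$-set in which two subsets are adjacent if they differ in one
element. It has $c_i=i$ and $b_i=D-i$.

For $d(x,y)=i$, let
\[
 C(x,y)=\Gamma(x)\cap\Gamma_{i-1}(y)
\]
be the set of the $c_i$ neighbors of $x$ that are closer to $y$. If $w$ lies on
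a geodesic from $x$ to $y$, then $C(x,w)\subseteq C(x,y)$, and the vertices of
$C(w,y)$ are farther from $x$ than $w$ is. Taking $d(x,y)=D$ in the second
statement gives the familiar inequality
\begin{equation}\label{bc}
 c_{D-i}\leq b_i\leq k-c_i\qquad(0\leq i\leq D).
\end{equation}

The following two facts are also used in \cite{kp}. We need the first only to
dispose of the case $a_1>c_2$, and the second only to name the graph once its
array is known.

\begin{lemma}[{Terwilliger \cite{ter}; see \cite[Corollary 5.2.2]{bcn}}]
\label{terw}
A distance-regular graph of valency $k$ and diameter $D$ that contains a
quadrangle satisfies $a_1+2\leq\frac2Dk$.
\end{lemma}

\begin{lemma}[{cf.\ \cite[Section 9.2]{bcn}}]\label{cube}
A distance-regular graph of diameter $D$ with $c_i=i$ and $b_i=D-i$ for
$0\leq i\leq D$ is the $D$-cube.
\end{lemma}

\section{Some preliminary results}

Throughout this section, $\Gamma$ is a distance-regular graph of diameter $D$
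with $\mu\geq2$ and $a_1\leq\mu$. Thus
\begin{equation}\label{common}
 \text{any two distinct vertices have at most $\mu$ common neighbors.}
\end{equation}

\subsection{Tools to compare the numbers $c_i$}

The next lemma is known. For $(i)$, cf.\ \cite[Section 1.9 and
Theorem 5.2.5]{bcn}; the same count appears in \cite[Section 4]{chen}. Part
$(ii)$ is due to Koolen \cite[Proposition 1]{koolen}.

\begin{lemma}\label{growth}
For $2\leq n\leq D$ the following hold:
\begin{description}
 \item[$(i)$] $c_n>c_{n-1}$;
 \item[$(ii)$] $c_n\geq c_i+c_{n-i}$ for $0<i<n$.
\end{description}
\end{lemma}

\begin{proof}
Take $x,y$ with $d(x,y)=n$, and put $X=C(x,y)$ and $Y=C(y,x)$.

$(i)$ Fix $u\in X$ and count the edges between $C(u,y)$ and $X\setminus\{u\}$.
Each $w\in C(u,y)$ is at distance two from $x$, and its neighbors in
$X\setminus\{u\}$ are the $\mu-1$ vertices of $C(x,w)\setminus\{u\}$. Each
$u'\in X\setminus\{u\}$ has at most $\mu-1$ neighbors in $C(u,y)$ by
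\eqref{common}, since $x$ is a further common neighbor of $u$ and $u'$. Hence
$c_{n-1}(\mu-1)\leq(c_n-1)(\mu-1)$.

$(ii)$ Call a pair $(u,v)\in X\times Y$ \emph{far} if $d(u,v)>n-2$, and put
$e=c_n-c_{n-1}>0$. A given $u\in X$ forms a far pair with exactly the $e$
vertices of $Y\setminus C(y,u)$. By symmetry, each $v\in Y$ forms a far pair
with exactly $e$ vertices of $X$. Choose $w$ on a geodesic from $x$ to $y$ with
$d(x,w)=i$. Of the $ec_n$ far pairs, $ec_i$ have $u\in C(x,w)$, and $ec_{n-i}$
have $v\in C(y,w)$. None has both properties, as these give
$d(u,v)\leq d(u,w)+d(w,v)=n-2$. Hence $ec_i+ec_{n-i}\leq ec_n$.
\end{proof}

\subsection{A tool to bound $c_3$}

The following proposition is the key step. Under the assumptions of this
section it sharpens the bound $c_3\geq\frac32\mu$ of \cite[Theorem 5.4.1]{bcn},
and we have not found it in the literature. The method is the standard
second-moment count behind the Johnson bound for constant weight codes.

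\begin{proposition}\label{key}
If $D\geq4$, then $c_3\geq2\mu-1$.
\end{proposition}

\begin{proof}
Take a geodesic of length four from $x$ to $y$, and let $u$ and $v$ be the
neighbors of $x$ and $y$ on it, respectively. Put
\[
 M=\Gamma(u)\cap\Gamma(v),\qquad
 P=\bigl(C(x,v)\cup C(y,u)\bigr)\setminus\{u,v\}.
\]
Then $|M|=\mu$. The sets $C(x,v)\ni u$ and $C(y,u)\ni v$ have size $c_3$, and
they are disjoint because $d(x,y)=4$. So $|P|=2(c_3-1)$. For $p\in P$, let
$m_p$ be the number of neighbors of $p$ in $M$.

For each $w\in M$, the path $x,u,w,v,y$ is a geodesic. So the neighbors of $w$
in $C(x,v)\cup C(y,u)$ are the $2\mu$ vertices of $C(x,w)\cup C(y,w)$, two of
which are $u$ and $v$. Also, two distinct vertices of $M$ have the common
neighbors $u$ and $v$, so by \eqref{common} they have at most $\mu-2$ common
neighbors in $P$. Therefore
\[
 \sum_{p\in P}m_p=2\mu(\mu-1),\qquad
 \sum_{p\in P}m_p(m_p-1)\leq\mu(\mu-1)(\mu-2).
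\]
Adding these gives $\sum m_p^2\leq\mu^2(\mu-1)$. By the Cauchy--Schwarz
inequality,
\[
 4\mu^2(\mu-1)^2\leq|P|\sum_{p\in P}m_p^2\leq2(c_3-1)\,\mu^2(\mu-1),
\]
that is, $c_3-1\geq2(\mu-1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Since $\Gamma$ contains a quadrangle, $\mu\geq2$. If $a_1>\mu$, then
$\mu<\frac2Dk$ by Lemma~\ref{terw}. So assume $a_1\leq\mu$; then Section~3
applies.

By Proposition~\ref{key}, $c_3\geq2\mu-1\geq\frac32\mu$. Every integer $i\geq2$
is a sum of twos and threes, so Lemma~\ref{growth}$(ii)$ gives
\begin{equation}\label{lin}
 c_i\geq\tfrac{i}{2}\mu\qquad(2\leq i\leq D).
\end{equation}
In particular $k\geq c_D\geq\frac D2\mu$, which is the required inequality.

Now suppose that $k=\frac D2\mu$, so that $c_D=k$.

If $D=4$, then $2\mu-1\leq c_3<c_4=2\mu$ by Proposition~\ref{key} and
Lemma~\ref{growth}$(i)$. Hence $(c_1,c_2,c_3,c_4)=(1,\mu,2\mu-1,2\mu)$.

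If $D\geq5$, then \eqref{lin} applies to $c_{D-3}$, and
Lemma~\ref{growth}$(ii)$ and Proposition~\ref{key} give
\[
 \tfrac D2\mu=c_D\geq c_3+c_{D-3}\geq2\mu-1+\tfrac{D-3}{2}\mu
 =\tfrac D2\mu+\tfrac{\mu-2}{2}.
\]
Hence $\mu=2$ and $c_D=k=D$. As the $c_i$ increase strictly, $c_i=i$ for all
$i$.

In both cases $c_i+c_{D-i}=k$ for all $i$, so $b_i=c_{D-i}$ by \eqref{bc}. Thus
$\Gamma$ is a Hadamard graph if $D=4$, and by Lemma~\ref{cube} it is the
$D$-cube if $D\geq5$.

Conversely, a Hadamard graph has $D=4$ and $k=2\mu$, and the $D$-cube has $k=D$
and $\mu=2$. So both attain the bound. \qed

\section{Proofs of Lemma~\ref{terw} and Lemma~\ref{cube}}

This section contains versions of the standard proofs of the two facts recalled
in Section~2. Nothing in it is new.

\begin{proof}[Proof of Lemma~\ref{terw}]
Fix $1\leq i\leq D$. Put $f_z(x,y)=d(z,y)-d(z,x)$ if $d(z,x)<i\leq d(z,y)$, and
$f_z(x,y)=0$ otherwise. In a distance-regular graph
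$|\Gamma_h(x)\cap\Gamma_l(y)|$ depends only on $h$, $l$ and $d(x,y)$
\cite[Section 4.1]{bcn}. So $F_j=\sum_zf_z(x,y)$ depends only on $j=d(x,y)$.
For the same reason, the sum of $f_z$ over all ordered pairs at distance $j$ is
independent of $z$, and hence equals $|\Gamma_j(z)|F_j$.

For $j=1$ this says that there are $kF_1>0$ edges between $\Gamma_{i-1}(z)$ and
$\Gamma_i(z)$. Every geodesic $x,w,y$ with $f_z(x,y)\neq0$ contains exactly one
of them. Each such edge lies in $c_{i-1}+b_i$ of these geodesics with
$f_z(x,y)=2$, and in $a_{i-1}+a_i-a_1$ with $f_z(x,y)=1$. Since
$\mu|\Gamma_2(z)|=kb_1$, we get
\[
 kb_1F_2=kF_1\,(2c_{i-1}+2b_i+a_{i-1}+a_i-a_1).
\]

Now fix a quadrangle. For any $z$, the sum of $f_z$ over its four ordered
diagonals is at most $2$: if the distances from $z$ to the ends of one diagonal
differ by two, then the ends of the other are equidistant from $z$. If this sum
is positive, then at least two sides of the quadrangle join $\Gamma_{i-1}(z)$
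to $\Gamma_i(z)$. So it never exceeds the sum of $f_z$ over the eight ordered
sides. Summing over $z$ gives $F_2\leq2F_1$. Hence
$2c_{i-1}+2b_i+a_{i-1}+a_i-a_1\leq2b_1$, which rearranges to
\[
 a_1+2\leq(c_i-b_i)-(c_{i-1}-b_{i-1}).
\]
Summing over $i$ gives $D(a_1+2)\leq c_D+k\leq2k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cube}]
Fix $x$, and label each $y\in\Gamma_i(x)$ by the $i$-subset $C(x,y)$ of the
$D$-set $\Gamma(x)$. If the labels on $\Gamma_{i-1}(x)$ are distinct, then the
$i$ neighbors of $y$ in $\Gamma_{i-1}(x)$ carry precisely the $(i-1)$-subsets
of the label of $y$.

We show by induction that the labels on $\Gamma_i(x)$ are distinct. This is
clear for $i\leq1$. Suppose that $i\geq2$ and that two vertices
$y,y'\in\Gamma_i(x)$ have the same label $S$. Take distinct $s,t\in S$. The
vertices labeled $S\setminus\{s\}$ and $S\setminus\{t\}$ have three common
neighbors, namely $y$, $y'$ and the vertex labeled $S\setminus\{s,t\}$. This
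contradicts $a_1=0$ and $c_2=2$.

As $|\Gamma_i(x)|=\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i}=\binom Di$, every
subset occurs as a label. As all $a_i$ vanish, every edge joins consecutive
sets $\Gamma_{i-1}(x)$ and $\Gamma_i(x)$. So the labeling is an isomorphism
onto the $D$-cube.
\end{proof}

\end{document}
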